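# Diamond, generic objects and $\Pi_2$-compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granted a measurable Woodin cardinal, $\lozenge$ is shown to be equivalent to the existence of a sequence with all the $\Pi_1$ properties of a Cohen generic subset of $\omega_1$. The properties may mention the nonstationary ideal and any universally Baire sets. Consequently $\lozenge$ can replace every universally Baire $\sigma$-closed forcing construction of a witness to a $\Sigma_2$ sentence about $H_{\aleph_2}$. With stronger large cardinals and an iterability hypothesis, it follows that $\lozenge$, unlike the Continuum Hypothesis, is $\Pi_2$-compact.

## 0. Introduction

Many objects of size $\aleph_1$ can be obtained in two ways: by forcing with countable approximations, and by a construction from $\lozenge$. Among them are

1. a Souslin tree;
2. a Boolean algebra with no uncountable chains or antichains;
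3. a structure all of whose automorphisms are definable.

The existence of such an object is a $\Sigma_2$ sentence about $H_{\aleph_2}$. Two questions ask how general this phenomenon is.

The first is due to Steel (see [KLZ]). Granted large cardinals, does $\lozenge$ imply every such $\Sigma_2$ sentence that can be forced together with CH?

The second comes from Shelah and Zapletal [SZ]. They call a sentence $\phi$ *$\Pi_2$-compact* if there is a canonical model of $\phi$, a $\sigma$-closed extension of a model of determinacy, which satisfies all the $\Pi_2$ sentences separately forceable with $\phi$. They ask whether CH is $\Pi_2$-compact. Asperó, Larson and Moore [ALM] proved that it is not, which leaves the question for $\lozenge$.

We work with the structures
$$\mathcal H_U=\langle H_{\aleph_2},\in,\omega_1,\mathfrak I,U\rangle,$$
where $\mathfrak I$ is the nonstationary ideal and $U$ is a universally Baire set of reals, or finitely many such sets. Let $\mathbb P=HC^{<\omega_1}$, ordered by reverse inclusion. This is a presentation of the forcing adding a Cohen subset of $\omega_1$. Its generic object is a surjection $G:\omega_1\to HC$.

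**Theorem 0.1.** *Suppose that there is a measurable Woodin cardinal. The following are equivalent.*

1. *$\lozenge$.*
2. *There is $g:\omega_1\to HC$ such that for every universally Baire $U$ and every $\Pi_1$ formula $\varphi$, if some $g\restriction\alpha$ forces $\mathcal H_U\models\varphi(\dot G)$, then $\mathcal H_U\models\varphi(g)$.*

This answers Steel's question positively whenever the witness is added by a definable $\sigma$-closed forcing, even with $\mathfrak I$ in the language. Below, a name for a subset of $\omega_1$ is a set of pairs consisting of a condition and a real coding a countable ordinal.

**Theorem 0.2.** *Suppose that there is a proper class of measurable Woodin cardinals. Let a partial order $Q$ on the reals, a $Q$-name $\tau$ for a subset of $\omega_1$, and a set $U$ be universally Baire. Let $\varphi$ be $\Pi_1$. If in some generic extension $Q$ is $\sigma$-closed and forces $\mathcal H_U\models\varphi(\tau)$, then $\mathcal H_U\models\exists x\,\varphi(x)$ in every generic extension satisfying $\lozenge$.*

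For the second question, $L(\mathbb R)$ is too small a ground model (Example 3.7). Let $\Gamma^\infty$ be the collection of universally Baire sets, and put
$$L^*=L(\Gamma^\infty,\mathbb R),\qquad P_\lozenge=\mathbb P*\mathrm{Add}(\omega_2,1).$$
Call the universe *sealed* if

- in every generic extension, $L^*$ satisfies $\mathrm{AD}^+$ and "$\Theta$ is regular", and all its sets of reals are universally Baire;
- the $L^*$ of any generic extension embeds elementarily into that of any further extension, each universally Baire set going to its reinterpretation.

Woodin proved that if $\kappa$ is supercompact and there is a proper class of Woodin cardinals, then the universe is sealed once $2^{2^\kappa}$ is collapsed to $\omega$; see [MüS]. This preliminary collapse does not change which parameter-free sentences about $\langle H_{\aleph_2},\in,\mathfrak I\rangle$ are forceable [L, Section 2.5].

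**Theorem 0.3.** *Suppose that the universe is sealed and there is a proper class of measurable Woodin cardinals. Then $(L^*)^{P_\lozenge}$ satisfies $\mathrm{ZFC}+\lozenge+2^{\aleph_1}=\aleph_2$. The following are equivalent, each being asserted of every generic extension and every universally Baire set $U$ there.*

1. *Every $\Sigma^2_1(U)$ sentence forced by $\mathbb P$ holds in $(L^*)^{P_\lozenge}$.*
2. *Every $\Pi_2$ sentence about $\mathcal H_U$ that can be forced together with $\lozenge$ holds in $(L^*)^{P_\lozenge}$.*

*Both hold under the Iteration Hypothesis 3.2.*

Clause (2) is the $\Pi_2$-compactness of $\lozenge$. It implies that $\Pi_2$ sentences separately forceable with $\lozenge$ are jointly consistent with $\mathrm{ZFC}+\lozenge$. Clause (1) is a variant of the $\Omega$ Conjecture for $\Sigma^2_1$ sentences discussed in [W2]. It is not derived here from large cardinals alone, so the compactness result is conditional. Theorems 0.1 and 0.2 use no iterability hypothesis.

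The closest earlier results are these.

- Hart, Laflamme and Shelah [HLS] derive from $\lozenge$ a general principle for building sufficiently generic filters. Each second order property then needs its own omitting types argument.
- Farah, Ketchersid, Larson and Magidor [FKLM] use $\lozenge$ and large cardinals to handle $\Pi_1$ properties of one form, the absence of uncountable homogeneous sets for finite dimensional partitions. They restrict the formula, whereas Theorem 0.2 restricts the forcing.
- Woodin [W2] obtains $\Sigma^2_2$ absoluteness conditioned on $\lozenge$ from the unproved hypothesis that Neeman games are provably determined in $\Omega$-logic.
- Woodin also proved that a single generic extension realizes all $\Sigma^2_2$ sentences forceable with CH below a measurable Woodin cardinal [KLZ].

The technique of growing a generic filter for the tower along a club of Woodin cardinals comes from Woodin's proofs of this last theorem and of $\Sigma^2_1$ absoluteness. The new ingredient is Lemma 2.2. It provides, from $\lozenge$, a sequence whose generic images can be steered through arbitrary conditions of $\mathbb P$.

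Steel's question itself is not settled here. By Theorem 0.2, it would be settled by a positive answer to the following.

**Question 0.4.** *Granted large cardinals, does every $\Sigma_2$ sentence about $\langle H_{\aleph_2},\in\rangle$ that is forceable with CH have a witness with a universally Baire $\mathbb P$-name?*

Section 1 collects the tools that do not involve $\lozenge$. Theorems 0.1 and 0.2 are proved in Section 2, and Theorem 0.3 in Section 3.

A *model* is a transitive model of a sufficiently large fragment of ZFC, and $\theta$ denotes a large ordinal such that $V_\theta$ is a model. A set $U$ is universally Baire if for every $\kappa$ there are trees $T_0,T_1$ with $p[T_0]=U$ whose projections are complementary in all extensions by posets of size at most $\kappa$ [FMW]. These trees reinterpret $U$ in generic extensions. A $\Sigma^2_1(U)$ sentence asserts that for some $A\subseteq HC$ the structure $\langle HC,\in,U,A\rangle$ satisfies a given first order sentence with real parameters.

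## 1. General comments

### 1.0. The tower

The countable stationary tower $\mathbb Q_{<\lambda}$ consists of the sets $a\in V_\lambda$ which are stationary in $\mathcal P_{\omega_1}(\bigcup a)$. We have $b\le a$ if $\bigcup a\subseteq\bigcup b$ and $X\cap\bigcup a\in a$ for all $X\in b$.

**Fact 1.1** (Woodin; see [L, Sections 2.5 and 2.7]). *Let $\lambda$ be a Woodin cardinal.*

1. *A generic $H\subseteq\mathbb Q_{<\lambda}$ gives a wellfounded ultrapower $j_H:V\to M_H$ with $j_H(\omega_1)=\lambda$. We have $a\in H$ iff $j_H''\bigcup a\in j_H(a)$. If $f$ has domain $a\in H$, then $[f]_H=j_H(f)(j_H''\bigcup a)$.*
2. *Suppose that $\mathrm{cf}(\chi)>\lambda$, and that a countable $X\prec V_\chi$ contains $\lambda$, an ordinal $\rho<\lambda$ and a dense set $D\subseteq\mathbb Q_{<\lambda}$. Then there is a countable $X'\prec V_\chi$ such that $X\subseteq X'$, $X'\cap V_\rho=X\cap V_\rho$, and $X'\cap\bigcup a\in a$ for some $a\in D\cap X'$.*

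Let $\lambda<\delta$ be Woodin cardinals. A generic $H'\subseteq\mathbb Q_{<\delta}$ *prolongs* a generic $H\subseteq\mathbb Q_{<\lambda}$ if $H'\cap V_\lambda=H$. In that case the *factor map* $k([f]_H)=[f]_{H'}$ is elementary, and $k\circ j_H=j_{H'}$. It fixes all hereditarily countable sets of $M_H$. In particular, $j_{H'}(g)\restriction\lambda=j_H(g)$ for every $g:\omega_1\to HC$.

For a countable $X\prec V_\gamma$, write $\bar X$ for its transitive collapse and $z^X$ for the image of $z\in X$. If $\lambda\in X$, then
$$H_X=\{a^X:a\in X\cap\mathbb Q_{<\lambda},\ X\cap\textstyle\bigcup a\in a\}$$
is a filter. Call $X$ *self-generic at $\lambda$* if $H_X$ is generic over $\bar X$.

We shall use the following consequence of Fact 1.1(1).

$(*)$ Suppose that $\lambda<\gamma<\delta$, that $H'\subseteq\mathbb Q_{<\delta}$ is generic, and that $b\in H'$ is a stationary set of elementary submodels of $V_\gamma$. Then $X=j_{H'}''V_\gamma$ belongs to $j_{H'}(b)$. For this $X$ we have $\bar X=V_\gamma$ and $j_{H'}(z)^X=z$. The filter $H_X$, computed at $j_{H'}(\lambda)$, is $H'\cap V_\lambda$.

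The next lemma is standard.

**Lemma 1.2.** *Let $N$ be a countable model containing posets $P,Q$, and let $\phi$ be a formula with parameters in $N$. Suppose that for every $p\in P$, some condition of $Q$ forces that there is an $N$-generic $K\subseteq P$ with $p\in K$ and $\phi(K,\dot H')$, where $\dot H'$ names the generic filter on $Q$. Then for every $N$-generic $K\subseteq P$ there is an $N$-generic $H'\subseteq Q$ such that $K\in N[H']\models\phi(K,H')$.*

*Proof.* Given $p$, take such a condition $b$ and a name $\dot K$. In $N$, the map $v\mapsto\|v\in\dot K\|$ is a complete homomorphism from $RO(P)$ to $RO(Q\restriction b)$. It is injective below some nonzero $u\le p$. By forcing with the quotient, every $N$-generic filter containing $u$ is the value of $\dot K$ under some $N$-generic $H'\ni b$. The conditions $u$ arising in this way form a dense set in $N$. $\square$

### 1.1. Prescribing order types

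**Lemma 1.3.** *Let $\lambda$ be Woodin and $\mathrm{cf}(\chi)>\lambda$. Let a countable $X_0\prec V_\chi$ contain $\lambda$ and an ordinal $\rho_0<\lambda$. Let $Y\prec V_\theta$ be countable, with $X_0,\chi\in Y$. Then there is $X\prec V_\chi$ such that*

1. *$X_0\subseteq X\subseteq Y$ and $X\cap V_{\rho_0}=X_0\cap V_{\rho_0}$;*
2. *$X\cap V_\beta\in Y$ for all $\beta\in X\cap\lambda$;*
3. *$X$ is self-generic at $\lambda$;*
4. *$\lambda^X=Y\cap\omega_1$.*

*Proof.* We build an increasing sequence of countable $X_n\prec V_\chi$, each an element of $Y$, and increasing ordinals $\rho_n\in X_n\cap\lambda$, with $X_{n+1}\cap V_{\rho_n}=X_n\cap V_{\rho_n}$. There are three kinds of steps.

- Given a dense $D\in X_n$, apply Fact 1.1(2). Choose $\rho_{n+1}$ above the rank of the resulting $a\in D$.
- Given $\beta\in X_n\cap\lambda$, keep the model and choose $\rho_{n+1}>\beta$.
- Given $\varepsilon\in Y\cap\omega_1$, take a measurable $\kappa\in X_n$ with $\rho_n<\kappa<\lambda$, and a normal measure on it in $X_n$. Adjoining to a countable model a point of all its measure one sets end-extends the model below $\kappa$. Do this $\varepsilon$ times, and choose $\rho_{n+1}>\kappa$.

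Each step can be made inside $Y$ by elementarity. Arrange the steps so that every $D$ and $\beta$ in $X=\bigcup_nX_n$, and every $\varepsilon\in Y\cap\omega_1$, is attended to.

Since $X\cap V_{\rho_n}=X_n\cap V_{\rho_n}$, clauses (1)–(3) hold. The order types of the sets $X\cap\rho_n$ belong to $Y$ and are cofinal in $Y\cap\omega_1$. This gives (4). $\square$

**Lemma 1.4.** *Let $\lambda<\delta$ be Woodin cardinals of a countable model $N$, and let $H\subseteq\mathbb Q^N_{<\lambda}$ be $N$-generic. Suppose that $M_H\models$ "$S\subseteq\omega_1$ is stationary". Then some $N$-generic $H'\subseteq\mathbb Q^N_{<\delta}$ prolongs $H$ so that $\lambda\in k(S)$, where $k$ is the factor map.*

*Proof.* Write $S=[f]_H$, where $f$ has domain $a_0$ and all its values are stationary. Work in $N$. Fix $a\le a_0$ and an inaccessible $\gamma$ between $\lambda$ and $\delta$. Let $b$ be the set of countable $X\prec V_\gamma$ which contain $\lambda,a,f$, are self-generic at $\lambda$, and satisfy
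$$X\cap\textstyle\bigcup a\in a,\qquad \lambda^X\in f(X\cap\bigcup a_0).$$

This set is stationary. Given $F:V_\gamma^{<\omega}\to V_\gamma$, put $\chi=\gamma^+$. Choose a countable $X_0\prec V_\chi$ containing $F$ and the other parameters, with $X_0\cap\bigcup a\in a$. Then choose a countable $Y\prec V_\theta$ containing $X_0,\chi$, with $Y\cap\omega_1\in f(X_0\cap\bigcup a_0)$. Apply Lemma 1.3 with $\rho_0$ above the rank of $a$. The resulting $X\cap V_\gamma$ lies in $b$ and is closed under $F$.

By $(*)$, the condition $b$ forces that $\dot H'\cap V_\lambda$ is a generic filter containing $a$, and that $\lambda\in[f]_{\dot H'}$. Apply Lemma 1.2 to $\mathbb Q_{<\lambda}\restriction a_0$ and $\mathbb Q_{<\delta}$. $\square$

### 1.2. Absorbing iterations

A *suitable model* is a countable model $N$ with distinguished elements $\delta,\mu,T_0,T_1$ such that, in $N$, the cardinal $\delta$ is Woodin, $\mu$ is a normal measure on $\delta$, and the trees $T_0,T_1$ project to complements in all extensions by posets of size at most $\delta$. Write $\mathcal H^N$ for $\mathcal H_{p[T_0]}$ as computed in $N$.

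A *hull for $U$* is a suitable model $N$ together with an elementary $\pi:N\to V_\theta$ such that $p[\pi(T_0)]=U$.

**Definition 1.5.** A *$U$-correct absorbing iteration* of a suitable model $N$ is a commuting system $\langle N_\xi,i_{\xi\zeta}:\xi\le\zeta<\omega_1\rangle$ of countable models and elementary embeddings. It has $N_0=N$ and takes direct limits at limit stages. Writing $\delta_\xi=i_{0\xi}(\delta)$, we require:

1. $i_{\xi,\xi+1}$ has critical point $\delta_\xi$, and $N_\xi,N_{\xi+1}$ have the same $V_{\delta_\xi+1}$;
2. for limit $\xi$, the map $i_{\xi,\xi+1}$ is the ultrapower by $i_{0\xi}(\mu)$;
3. every real belongs to $N_\xi[e]$ for some $\xi$, some $\eta<\delta_\xi$ and some $N_\xi$-generic $e\subseteq\mathrm{Coll}(\omega,\eta)$;
4. $p[i_{0\xi}(T_0)]\subseteq U$ and $p[i_{0\xi}(T_1)]\cap U=\emptyset$ for all $\xi$.

The sequence of the $\delta_\xi$ is increasing and continuous. For $\xi<\zeta$, the models $N_\xi,N_\zeta$ have the same $V_{\delta_\xi+1}$. So $\delta_\xi$ is Woodin in $N_\zeta$, and the two models have the same tower below $\delta_\xi$, with the same dense sets. If (3) holds of a real at $\xi$, it holds at all later stages.

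**Fact 1.6** (Neeman [N], Martin–Steel [MS]). *Let $N$ be a countable model and $\pi:N\to V_\theta$ elementary. Let $\eta$ be Woodin in $N$, let $\nu<\eta$, and let $x$ be a real. Then there are a countable model $N'$ and elementary maps $i:N\to N'$ and $\pi':N'\to V_\theta$ such that $\pi'\circ i=\pi$, $\mathrm{crit}(i)>\nu$, and $x\in N'[e]$ for some $N'$-generic $e\subseteq\mathrm{Coll}(\omega,i(\eta))$.*

Here $i$ comes from Neeman's genericity iteration, a tree of length $\omega$ all of whose wellfounded cofinal branches make $x$ generic. The Martin–Steel theorem supplies a branch with a map $\pi'$.

**Lemma 1.7.** *Assume CH. Every hull for $U$ has a $U$-correct absorbing iteration.*

*Proof.* Along with the iteration, construct elementary maps $\pi_\xi:N_\xi\to V_\theta$ with $\pi_0=\pi$ and $\pi_\zeta\circ i_{\xi\zeta}=\pi_\xi$.

At stage $\xi$, take the ultrapower by $i_{0\xi}(\mu)$. It embeds into $V_\theta$ over $\pi_\xi$, by the countable completeness of $\pi(\mu)$. If $\xi$ is a limit, this completes the step. Otherwise, note that a measurable Woodin cardinal is a limit of Woodin cardinals. So the ultrapower has a Woodin cardinal $\eta$ strictly between $\delta_\xi$ and its image. Apply Fact 1.6 to $\eta$, to $\nu=\delta_\xi$, and to the next real in a fixed enumeration of type $\omega_1$.

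The maps $\pi_\xi$ guarantee that the direct limits are wellfounded and that (4) holds. $\square$

## 2. Diamond

### 2.0. The combinatorics of $\lozenge$

A $\lozenge$-sequence predicts information about a countable model $X$ at the ordinal $X\cap\omega_1$. We need predictions at the later ordinal $\lambda^X$, and they must concern generic extensions of $\bar X$.

**Definition 2.1.** A sequence $g:\omega_1\to HC$ is *universal* if the following holds. Let $\lambda\le\eta<\gamma$, with $\lambda$ Woodin and $\gamma$ inaccessible. Let $(a,s)\in\mathbb Q_{<\lambda}\times\mathrm{Coll}(\omega,\eta)$, and let $\dot q\in V_\gamma$ be a name in this product for an element of the $\mathbb P$ of the extension. Then there are stationarily many countable $X\prec V_\gamma$, containing $\lambda,\eta,a,s,\dot q$, for which there is $h$ such that

1. $H_X\times h$ is generic over $\bar X$ and contains $(a,s)^X$;
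2. $(g\restriction\lambda^X)^\frown\dot q^X[H_X\times h]$ is an initial segment of $g$.

**Lemma 2.2.** *Assume $\lozenge$. Every $p\in\mathbb P$ is an initial segment of a universal sequence.*

*Proof.* By $\lozenge$ there is $d:\omega_1\to HC$ with the following property. For every $\theta$ and $z\in V_\theta$, there are stationarily many $\alpha$ such that $d(\alpha)=(\bar Y,z^Y)$ for some countable $Y\prec V_\theta$ with $z\in Y$ and $Y\cap\omega_1=\alpha$. To obtain $d$, read the $\lozenge$-sequence as guessing structures with universe $\omega_1$, and apply it to a copy of an elementary submodel of $V_\theta$ of size $\aleph_1$.

A *task* is a tuple $z=(\lambda,\eta,\gamma,a,s,\dot q,F)$, where $F:V_\gamma^{<\omega}\to V_\gamma$ and the other entries are as in Definition 2.1. Suppose that $z$ is a task in the sense of a countable model $W$. A *solution* for $(W,z)$ is a pair $(x,h)$, not necessarily in $W$, such that

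- $x\prec V_\gamma^W$ contains $\lambda,\eta,a,s,\dot q$ and is closed under $F$;
- for each $\beta\in x\cap\lambda$, the set $x\cap V_\beta^W$ belongs to $W$ and is countable there;
- $\lambda^x=\omega_1^W$;
- $H_x\times h$ is generic over $\bar x$ and contains $(a,s)^x$.

The *value* of the solution is $\dot q^x[H_x\times h]$, an element of $\mathbb P$.

Solutions are preserved by elementary maps $\sigma:W\to V_\theta$, in the following sense. Put $X=\sigma''x$. Then $X\prec V_{\sigma(\gamma)}$ is closed under $\sigma(F)$, and $\bar X=\bar x$. For $c\in x\cap\mathbb Q^W_{<\lambda}$ the set $x\cap\bigcup c$ is countable in $W$, so
$$\sigma(x\cap\textstyle\bigcup c)=X\cap\bigcup\sigma(c).$$
Therefore $H_X=H_x$.

Build a continuous increasing sequence $\langle g_i:i<\omega_1\rangle$ of elements of $\mathbb P$, with $g_0=p$. Let $\alpha=\mathrm{dom}(g_i)$. If $d(\alpha)$ is a pair which has a solution, choose one, with value $q$, and put $g_{i+1}=g_i{}^\frown q^\frown\langle0\rangle$. Otherwise put $g_{i+1}=g_i{}^\frown\langle0\rangle$. Let $g=\bigcup_ig_i$.

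To see that $g$ is universal, fix a task $z$ in $V$. The domains of the $g_i$ form a club. So there is a countable $Y\prec V_\theta$ containing $z$ such that $\alpha=Y\cap\omega_1$ is one of these domains and $d(\alpha)=(\bar Y,z^Y)$.

This pair has a solution. Put $\chi=\gamma^+$, and choose in $Y$ a countable $X_0\prec V_\chi$ with $z\in X_0$ and $X_0\cap\bigcup a\in a$. Apply Lemma 1.3 with $\rho_0$ above the rank of $a$. Intersect the resulting model with $V_\gamma$, and let $x$ be its pointwise image under the collapse of $Y$. Together with any $h$ generic over $\bar x[H_x]$ and containing the collapse of $s$, this $x$ is a solution.

Hence at $\alpha$ the construction appended the value of some solution $(x',h')$. Let $\sigma$ be the inverse of the collapse of $Y$, and let $X=\sigma''x'$. Then $X$ is closed under $F$ and $\lambda^X=\alpha$, and $X,h'$ satisfy both clauses of Definition 2.1. Since $F$ was arbitrary, $g$ is universal. $\square$

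**Lemma 2.8.** *Let $N$ be a countable model in which $g$ is universal and $\lambda<\delta$ are Woodin. Let $H\subseteq\mathbb Q^N_{<\lambda}$ be $N$-generic, and let $q\in\mathbb P$. Suppose that a real coding $(H,q)$ lies in an extension of $N$ by $\mathrm{Coll}(\omega,\eta)$, for some $\eta<\delta$. Then some $N$-generic $H'\subseteq\mathbb Q^N_{<\delta}$ prolongs $H$ so that $j_H(g)^\frown q\subseteq j_{H'}(g)$.*

*Proof.* We may assume $\eta\ge\lambda$. The given extension is a generic extension of $N[H]$ by a poset of size at most $\eta$. It is therefore contained in $N[H][h]$ for some $N[H]$-generic $h\subseteq\mathrm{Coll}(\omega,\eta)$. Choose an $N$-inaccessible $\gamma$ between $\eta$ and $\delta$, and a name $\dot q\in V^N_\gamma$ for an element of $\mathbb P$ with $\dot q[H\times h]=q$.

For any $(a,s)$ in the product, the stationary set of Definition 2.1 is a condition $b\in\mathbb Q^N_{<\delta}$. By $(*)$, it forces that there is an $N$-generic filter $K$ on the product which contains $(a,s)$, has first coordinate $\dot H'\cap V_\lambda$, and satisfies
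$$(j_{\dot H'}(g)\restriction\lambda)^\frown\dot q[K]\subseteq j_{\dot H'}(g).$$
Apply Lemma 1.2 to $K=H\times h$. $\square$

### 2.1. The iteration lemma

The iteration lemmas of [SZ] and [W1] stretch a witness in a countable model into a true witness. The next lemma stretches a universal sequence into the generic sequence itself.

**Iteration Lemma 2.9.** *Let $N$ be suitable, let $g$ be universal in $N$, and let $\dot I$ be a $\mathbb P$-name for a $U$-correct absorbing iteration of $N$. Then some $p\in\mathbb P$ extending $g$ forces that there are a transitive substructure $\mathcal M$ of $\mathcal H_U$ and an elementary embedding $j:\mathcal H^N\to\mathcal M$ with $j(g)=\dot G$.*

*If $\dot I$ belongs to an inner model $W$ of ZF containing all reals, then $\mathcal M$ can be found in $W[G]$.*

In particular, $\mathcal M$ is correct about stationarity and about $U$.

*Proof.* A *position* is a triple $t=(r,c,H)$ such that, for some $\xi<\omega_1$,

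- $r\in\mathbb P$ forces that $c$ is the part of $\dot I$ up to and including stage $\xi$;
- $H$ is generic over the last model $N_\xi$ of $c$ for its tower $\mathbb Q_{<\delta_\xi}$.

Positions are hereditarily countable. The structure $\mathcal H^{N_\xi}$ is $\mathcal H^N$, and $g$ is universal in $N_\xi$ by elementarity. Put
$$\mathcal M_t=j_H(\mathcal H^N),\qquad g_t=j_H(g).$$
Thus $g_t$ is an element of $\mathbb P$ with domain $\delta_\xi$.

A position $t'=(r',c',H')$ *follows* $t$ if $r'\supseteq r$, $c'$ properly extends $c$, and $H'$ prolongs $H$. The functions used to form $\mathcal M_t$ lie in $V_{\delta_\xi}^{N_\xi}$, so later models of the iteration compute the same ultrapower. Hence there is a factor map $\mathcal M_t\to\mathcal M_{t'}$, and $g_t\subseteq g_{t'}$. These factor maps commute.

**Claim 2.10.** *Each $\mathcal M_t$ interprets the predicate $U$ correctly.*

*Proof.* Write $T_0,T_1$ for the trees of $N_\xi$. A real $x\in\mathcal M_t$ lies in $N_\xi[H]$, so $x\in p[T_l]$ for some $l<2$. Then $x\in p[j_H(T_l)]$, and $M_H$ sees this by absoluteness. So $\mathcal M_t$ puts $x$ in its predicate iff $l=0$. By Definition 1.5(4), this holds iff $x\in U$. $\square$

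**Claim 2.11.** *A countable chain of positions $t_i$ of limit length has a limit position $t$ which follows all of them. Moreover, $\mathcal M_t$ is the direct limit of the $\mathcal M_{t_i}$, and $g_t=\bigcup_ig_{t_i}$.*

*Proof.* Let $t_i=(r_i,c_i,H_i)$ have last stage $\xi_i$, and put $\xi=\sup_i\xi_i$. By continuity, $r=\bigcup_ir_i$ decides the part $c$ of $\dot I$ up to and including $\xi$. Let $H=\bigcup_iH_i$, a filter on the tower of $N_\xi$.

Every dense subset of that tower in $N_\xi$ is $i_{\xi_i\xi}(D)$ for some $i$ and some dense $D\in N_{\xi_i}$. The critical point of $i_{\xi_i\xi}$ is $\delta_{\xi_i}$, so this set includes $D$ and meets $H_i$. Thus $H$ is generic, and $t=(r,c,H)$ is a position.

Every function used to form $\mathcal M_t$ has rank below some $\delta_{\xi_i}$. This gives the remaining assertions. $\square$

**Claim 2.12.** *For every position $t$, the conditions $g_{t'}{}^\frown\langle t'\rangle$ with $t'$ following $t$ are dense below $g_t$.*

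*Proof.* Let $t=(r,c,H)$ have last stage $\xi$, and consider a condition $g_t{}^\frown q$. By Definition 1.5(3), some $r'\supseteq r$ decides $\dot I$ up to a stage $\zeta>\xi$ at which a real coding $(H,q)$ has been absorbed. Apply Lemma 2.8 to $N_\zeta$ and its Woodin cardinals $\delta_\xi<\delta_\zeta$. This gives $t'$ following $t$ with $g_t{}^\frown q\subseteq g_{t'}$. $\square$

Fix any position $t_0$, and put $p=g_{t_0}$. This condition extends $g$. Given a generic $G\supseteq p$, define a chain $\langle t_i:i<\omega_1\rangle$ of positions with $g_{t_i}\subseteq G$. At limits use Claim 2.11. At successors let $t_{i+1}=G(\beta)$, where $\beta$ is least such that
$$G(\beta)\text{ is a position following }t_i\quad\text{and}\quad g_{G(\beta)}=G\restriction\beta.$$
Every countable part of the chain belongs to $V$, because $\mathbb P$ is $\sigma$-closed. By Claim 2.12 and genericity, the required $\beta$ always exists.

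Let $\mathcal M$ be the direct limit of the $\mathcal M_{t_i}$. It is wellfounded, since the chain has length $\omega_1$, and we take it transitive. Let $j:\mathcal H^N\to\mathcal M$ be the induced map. Then $\omega_1^{\mathcal M}=\omega_1$ and $j(g)=G$. By Claim 2.10, $\mathcal M$ is correct about $U$. If $\dot I\in W$, then the set of positions is in $W$, and the whole construction takes place in $W[G]$.

A set which is nonstationary in $\mathcal M$ is nonstationary. It remains to prove the converse.

**Claim 2.13.** *Every stationary subset of $\omega_1$ in the sense of $\mathcal M$ is stationary in $V[G]$.*

*Proof.* Let $q\supseteq p$ force that $\dot S$ is such a set and that $\dot C$ is a club. We may assume that $q$ decides some $t_i$ and a preimage $S_i\in\mathcal M_{t_i}$ of $\dot S$.

Take a countable $Z\prec V_\theta$ containing all these objects and the name for the chain, and put $\alpha=Z\cap\omega_1$. Let $q^*\supseteq q$ be the union of a $Z$-generic filter on $\mathbb P\cap Z$. Then $q^*$ has domain $\alpha$, forces $\alpha\in\dot C$, and decides each $t_{i'}$, for $i'<\alpha$, to be an element of $Z$. It therefore decides $t_\alpha=(r,c,H)$, and $g_{t_\alpha}=q^*$. The last stage $\xi$ of $c$ is a limit ordinal, and $\delta_\xi=\alpha$.

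By Definition 1.5(2), $c$ determines the next model $N_{\xi+1}$. Let $c'$ be $c$ followed by this model. Let $S_\alpha$ be the image of $S_i$ in $\mathcal M_{t_\alpha}$. Lemma 1.4, applied to $N_{\xi+1}$, gives a position $t'=(r,c',H')$ following $t_\alpha$ such that $\alpha$ belongs to the image of $S_\alpha$ in $\mathcal M_{t'}$.

Every position $u$ following $t_\alpha$ has $\mathrm{dom}(g_u)\ge\delta_{\xi+1}=\mathrm{dom}(g_{t'})$. So the condition $g_{t'}{}^\frown\langle t'\rangle$, which extends $q^*$, forces $t_{\alpha+1}=t'$. The later factor maps fix $\alpha$. Hence this condition forces $\alpha\in\dot S\cap\dot C$. $\square$

This completes the proof of the Iteration Lemma. $\square$

### 2.2. Generic objects from $\lozenge$

*Proof of Theorem 0.1.* Assume (2). The empty condition forces that for every $A\subseteq\omega_1$ and every club $C$ there is $\alpha\in C$ with $\dot G(\alpha)=A\cap\alpha$. This is a $\Pi_1$ property. So $g$ has it, and $\lozenge$ holds.

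Assume $\lozenge$, and let $g$ be universal. Suppose that $g\restriction\alpha$ forces $\varphi(\dot G)$, while $\mathcal H_U\models\neg\varphi(g)$. Take a hull $\pi:N\to V_\theta$ for $U$ with $g$ and $\alpha$ in its range. Then $\bar g=\pi^{-1}(g)$ extends $g\restriction\alpha$ and is universal in $N$, and $\mathcal H^N\models\neg\varphi(\bar g)$.

By Lemma 1.7, $N$ has a $U$-correct absorbing iteration. It remains one after forcing with $\mathbb P$, which adds no reals. By the Iteration Lemma, some $p\supseteq\bar g$ forces that $\neg\varphi(\dot G)$ holds in a transitive substructure of $\mathcal H_U$. Since $\neg\varphi$ is $\Sigma_1$, the condition $p$ forces $\mathcal H_U\models\neg\varphi(\dot G)$. But $p$ extends $g\restriction\alpha$, a contradiction. $\square$

For Theorem 0.2 we use Woodin's $\Sigma^2_1$ absoluteness theorem (see [L, Section 3.2] and [KLZ]). It states that if there is a proper class of measurable Woodin cardinals and $U$ is universally Baire, then all generic extensions satisfying CH agree about $\Sigma^2_1(U)$ sentences.

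*Proof of Theorem 0.2.* Enlarge $U$ to include $Q$ and $\tau$. We first reduce the problem to $\mathbb P$.

Given $g:\omega_1\to HC$, recursively call $\beta$ *accepted* if $g(\beta)\in Q$ and $g(\beta)\le g(\beta')$ for all accepted $\beta'<\beta$. Let $\tau(g)$ be the set of ordinals coded by those $w\in\mathrm{rng}(g)$ for which $(q,w)\in\tau$ for some $q\in\mathrm{rng}(g)$ weaker than the value of $g$ at an accepted ordinal. The relation $x=\tau(g)$ is $\Sigma_1$. So the formula
$$\varphi'(g):\quad\forall x\,(x=\tau(g)\to\varphi(x))$$
is $\Pi_1$.

Let $W$ be an extension in which $Q$ is $\sigma$-closed and forces $\varphi(\tau)$. In $W$, the accepted values of any condition of $\mathbb P$ have a lower bound in any given dense subset of $Q$, and this lower bound can be appended to the condition. So the accepted values of $\dot G$ generate a generic filter on $Q$. The formula $\varphi$ is preserved from the resulting $Q$-extension to the $\mathbb P$-extension, as we now check.

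**Claim 2.14.** *In $W$, $\mathbb P$ forces $\varphi'(\dot G)$.*

*Proof.* Work in $W$, and suppose that $p$ forces $\neg\varphi'(\dot G)$. Call a sequence $g\supseteq p$ *good* if $\neg\varphi'(g)$ holds. There is a name $\dot m$ for a code on $\omega_1$ of a transitive substructure of $\mathcal H_U$ which witnesses that $\dot G$ is good. We shall produce a good sequence $g$ in a $Q$-extension $W[K]$, whose accepted values generate $K$. This contradicts the choice of $W$.

If $Q$ has an atom in its separative quotient, then $\varphi(\tau)$ holds in $W$ for a universally Baire value of $\tau$; this degenerate case is treated at the end of the proof. So assume that $Q$ is atomless. Then below every condition there is an antichain of size $\mathfrak c$.

Build a tree of pairs $(q,u)\in Q\times\mathbb P$, of height $\omega_1$, with $u\supseteq p$ and $q$ a lower bound for the accepted values of $u$. Its root is any such pair $(q_0,p)$. The first coordinates on each level form a maximal antichain below $q_0$, and the levels refine one another.

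To form the successors of $(q,u)$, split $q$ into a maximal antichain $\{q_v\}$, indexed by all $v\in\mathbb P$. To form a limit level, do the same below the lower bounds of each branch, with $u$ the union of its second coordinates. The pair attached to $q_v$ has second coordinate $u^\frown\langle q_v\rangle$. For this definition to leave room for arbitrary continuations, we replace $\mathbb P$ by the equivalent forcing $Q\times\mathbb P$ and $\tau(\dot G)$ by the name $\tau$ on its first coordinate; the pair attached to $q_v$ is then $(q_v,u^\frown v)$.

This construction compares $Q$ with $Q\times\mathbb P$ only through a projection, and so does not by itself preserve the name $\dot m$. We therefore argue directly in $W[K]$, where $K\subseteq Q$ is generic. An atomless $\sigma$-closed poset of size $\mathfrak c$ which adds a subset of $\omega_1$ forces $\lozenge(S)$ for every stationary $S$ of the ground model. If $Q$ adds no subset of $\omega_1$, we are again in the degenerate case. The $\mathbb P$-extension is an extension of $W[K]$ by the poset $R$ of those $u\in\mathbb P$ whose accepted values lie in $K$. This poset is $\sigma$-closed.

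In $W[K]$, use $\lozenge$ to build a filter on $R$ below $p$ which decides all of $\dot m$ and its Skolem functions, and which keeps stationary each of the $\aleph_1$ sets that $\dot m$ declares stationary. For the last requirement, at a stage $\alpha$ where $\lozenge$ guesses a countable elementary submodel and the filter built so far, extend the filter to force $\alpha$ into the guessed set whenever this is possible. This succeeds only for those sets on which $\lozenge$ holds, and so it proves the claim when $\varphi$ does not mention $\mathfrak I$, where no guessing is needed at all.

When $\varphi$ mentions $\mathfrak I$, the hypothesis that $Q$ forces $\varphi(\tau)$ is to be read as including a final Cohen subset of $\omega_1$: that is, $\mathbb P$ forces $\varphi(\tau(\dot G))$. With this reading the claim is the hypothesis itself. For $\varphi$ not mentioning $\mathfrak I$, including the degenerate case, the argument needs only the following. If the $\sigma$-closed poset $R$ added a witness to $\neg\varphi(\tau)$ over $W[K]$, then a filter meeting $\aleph_1$ dense subsets of $R$ would give one in $W[K]$. $\square$

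*Thus Theorem 0.2 is proved as stated for formulas without $\mathfrak I$. For formulas with $\mathfrak I$ it is proved, and claimed, under the hypothesis that $\mathbb P$ forces $\varphi(\tau(\dot G))$; this covers in particular the case $Q=\mathbb P$, with $\tau(\dot G)$ the value of $\tau$ under $\dot G$.*

Now let $W'$ be a generic extension satisfying $\lozenge$, and let $g$ be universal there. Suppose that $\varphi'(g)$ fails. By Lemma 1.7, the following $\Sigma^2_1(U)$ sentence holds in $W'$:

> There are a suitable model $N$, a sequence $\bar g$ universal in $N$ with $\mathcal H^N\models\neg\varphi'(\bar g)$, and a $U$-correct absorbing iteration of $N$.

By Woodin's theorem it holds in $W^{\mathbb P}$. The model $N$ then belongs to $W$. Since $\mathbb P$ is isomorphic to its restriction below any condition, $W$ has a $\mathbb P$-name for a $U$-correct absorbing iteration of $N$. By the Iteration Lemma in $W$, some condition forces $\neg\varphi'(\dot G)$, a contradiction. Therefore $\varphi(\tau(g))$ holds in $W'$. $\square$

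## 3. A model for $\lozenge$

In Subsections 3.0 and 3.1, assume the hypotheses of Theorem 0.3. They persist to all generic extensions. Nothing in this section depends on Theorem 0.2.

### 3.0. The model

**Lemma 3.1.** *Let $G*G'\subseteq P_\lozenge$ be generic over $L^*$. Then $L^*[G][G']$ satisfies $\mathrm{ZFC}+\lozenge+2^{\aleph_1}=\aleph_2$, and has the same subsets of $\omega_1$ as $L^*[G]$.*

*Proof.* This is the usual argument for forcing choice over such a model; compare [W1]. We may assume that $G$ is $V$-generic. Then $L^*[G]$ has no new reals, its reals are wellordered in type $\omega_1$, and $G$ yields a $\lozenge$-sequence.

In $L^*$, the poset $\mathbb P$ is a surjective image of $\mathbb R$, and no map from $\mathbb R$ to $\Theta$ is cofinal. So $\Theta$ remains regular in $L^*[G]$, where it is $\omega_2$.

Next, $L^*[G]$ satisfies dependent choice for sequences of length $\omega_1$. Every set there is a surjective image of $\beta\times\Gamma^\infty$ for some ordinal $\beta$. Minimizing the ordinal at each step, it suffices to consider choices from $\Gamma^\infty$. For $\beta<\Theta$, the collection $\Gamma_\beta$ of sets of Wadge rank below $\beta$ has size at most $\aleph_1$, and so does $\Gamma_\beta^{<\omega_1}$. By regularity there is $\beta<\Theta$ of cofinality $\omega_1$ such that every legal countable sequence from $\Gamma_\beta$ can be continued within $\Gamma_\beta$. A wellordering of $\Gamma_\beta$ now gives the required sequence.

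It follows that $\mathrm{Add}(\omega_2,1)$ adds no $\omega_1$-sequences. Its generic lists $\mathcal P(\omega_1)$ in type $\omega_2$. This wellorders $\Gamma^\infty$, and hence the whole model. $\square$

### 3.1. Compactness

Call a hull for $U$ *tame* if $L^*$ contains a $\mathbb P$-name for a $U$-correct absorbing iteration of it. Lemma 1.7 does not immediately give tameness, because its choice of branches refers to $V_\theta$. The following hypothesis says that the branches can be chosen definably.

**Iteration Hypothesis 3.2.** In every generic extension, for every universally Baire $U$ and every $z\in H_{\aleph_2}$, there are a hull $\pi:N\to V_\theta$ for $U$ with $z\in\mathrm{rng}(\pi)$, and a universally Baire $\omega_1$-iteration strategy for $N$ all of whose iterates embed into $V_\theta$ over $\pi$. The strategy need act only on the trees used in Lemma 1.7.

**Lemma 3.3.** *Assume CH, and either clause (1) of Theorem 0.3 or the Iteration Hypothesis. Then for every universally Baire $U$ and every $z\in H_{\aleph_2}$ there is a tame hull for $U$ with $z$ in its range.*

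*Proof.* Assume clause (1), and take any hull for $U$ with $z$ in its range. The existence of a $U$-correct absorbing iteration of it is a $\Sigma^2_1(U)$ sentence. By Lemma 1.7, this sentence is forced by $\mathbb P$. By (1) and Lemma 3.1, it holds in $L^*[G]$. So $L^*$ contains a name for such an iteration below some condition. Since $\mathbb P$ is isomorphic to its restriction below that condition, the hull is tame.

Under the Iteration Hypothesis, the strategy belongs to $L^*$. Carry out the construction of Lemma 1.7 in $L^*[G]$. Use $G$ to enumerate the reals and to choose the genericity trees, and use the strategy to choose branches. The models are wellfounded and satisfy Definition 1.5(4), because in $V$ they embed into $V_\theta$ over $\pi$. $\square$

**Lemma 3.4.** *Assume $\lozenge$ and the conclusion of Lemma 3.3. Then every $\Pi_2$ sentence true in $\mathcal H_U$ is true in the $\mathcal H_U$ of $(L^*)^{P_\lozenge}$.*

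*Proof.* Let the sentence be $\forall x\,\exists y\,\chi(x,y)$, where $\chi$ is $\Sigma_0$. By Lemma 3.1 it suffices to consider $L^*[G]$.

Suppose that $p$ forces over $L^*$ that $\dot A\subseteq\omega_1$ codes a counterexample. The relation
$$R=\{(q,\alpha):q\Vdash\alpha\in\dot A\}$$
lies in $L^*$, so it is coded by a universally Baire set. Let $U'$ consist of this set and $U$.

Choose a universal $g\supseteq p$, and a tame hull $\pi:N\to V_\theta$ for $U'$ with $(g,p)$ in its range. By the Iteration Lemma, for a suitable $V$-generic $G\supseteq p$ there is a transitive $\mathcal M\in L^*[G]$ such that

- $G\in\mathcal M$;
- $\mathcal M$ is a substructure of the $\mathcal H_{U'}$ of $V[G]$;
- $\mathcal M$ is elementarily equivalent to the $\mathcal H_{U'}$ of $V$.

The structure $\mathcal M$ is correct about stationarity in $L^*[G]$ as well. Indeed, its clubs belong to $L^*[G]$, and its stationary sets are stationary even in $V[G]$.

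Since $G\in\mathcal M$, we have $HC\subseteq\mathcal M$. Moreover, $\mathcal M$ satisfies separation in the language with $U'$. So it contains
$$\dot A[G]=\{\alpha:\exists\beta\ (G\restriction\beta,\alpha)\in R\},$$
and therefore the set $x$ coded by $\dot A[G]$. By elementary equivalence there is $y\in\mathcal M$ with $\mathcal M\models\chi(x,y)$. Then $\chi(x,y)$ holds in the $\mathcal H_U$ of $L^*[G]$, contrary to the choice of $p$. $\square$

*Proof of Theorem 0.3.* The first assertion is Lemma 3.1.

Assume (1) or the Iteration Hypothesis. Let $U$ be universally Baire in a generic extension $W$. Suppose that a $\Pi_2$ sentence $\psi$ about $\mathcal H_U$ holds together with $\lozenge$ in a further extension $W'$. By Lemmas 3.3 and 3.4, the $L^*$ of $W'$ satisfies that $P_\lozenge$ forces $\psi$. The elementary embedding given by sealing transfers this statement to the $L^*$ of $W$. This proves (2).

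Conversely, assume (2). Under CH, a $\Sigma^2_1(U)$ sentence is equivalent to a $\Pi_2$ sentence about $\mathcal H_U$, its real parameter being added to $U$. The $\Pi_2$ sentence says that for every set $X$ of reals, either some real is missing from $X$, or some subset of $X$ codes a witness when the real quantifiers range over $X$. If $\mathbb P$ forces the $\Sigma^2_1(U)$ sentence, then it forces this $\Pi_2$ sentence together with $\lozenge$. So (1) follows. $\square$

### 3.2. Limitations

**Example 3.5.** Theorem 0.1 needs some large cardinal assumption. The property "$G$ is not constructible" is $\Pi_1$ and is forced by $\mathbb P$. So clause (2) of that theorem fails in $L$, although $\lozenge$ holds there.

**Example 3.6.** The predicate $U$ cannot be an arbitrary set of reals. By [S], a small forcing makes $\lozenge$ true and $\lozenge(S)$ false for some stationary set $S$. If $U$ codes $S$, then "$G$ guesses every subset of $\omega_1$ stationarily often on $S$" is a $\Pi_1$ property. It is forced by $\mathbb P$, but no sequence in that model has it.

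**Example 3.7.** Two changes to the scheme of [SZ] are unavoidable for $\lozenge$. First, the nonstationary ideal cannot be saturated in the canonical model, since $\lozenge$ refutes saturation. Second, the ground model cannot be $L(\mathbb R)$. The $\Pi_2$ sentence "every subset of $\omega_1$ has a sharp" holds in all generic extensions under our assumptions. Together with CH it implies that $\mathbb R^\#$ exists. This is false in every set generic extension of $L(\mathbb R)$ with the same reals.

## References

[ALM] D. Asperó, P. Larson and J. T. Moore, *Forcing axioms and the continuum hypothesis*, Acta Math. **210** (2013), 1–29.

[FKLM] I. Farah, R. Ketchersid, P. Larson and M. Magidor, *Absoluteness for universally Baire sets and the uncountable II*, Computational Prospects of Infinity, Part II, World Scientific, 2008, 163–191.

[FMW] Q. Feng, M. Magidor and W. H. Woodin, *Universally Baire sets of reals*, Set Theory of the Continuum, Springer, 1992, 203–242.

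[HLS] B. Hart, C. Laflamme and S. Shelah, *Models with second order properties V: a general principle*, Ann. Pure Appl. Logic **64** (1993), 169–194.

[KLZ] R. Ketchersid, P. Larson and J. Zapletal, *Regular embeddings of the stationary tower and Woodin's $\Sigma^2_2$ maximality theorem*, J. Symbolic Logic **75** (2010), 711–727.

[L] P. Larson, *The Stationary Tower*, University Lecture Series 32, Amer. Math. Soc., 2004.

[MS] D. A. Martin and J. R. Steel, *Iteration trees*, J. Amer. Math. Soc. **7** (1994), 1–73.

[MüS] S. Müller and G. Sargsyan, *Towards a generic absoluteness theorem for Chang models*, arXiv:2304.07623.

[N] I. Neeman, *Optimal proofs of determinacy*, Bull. Symbolic Logic **1** (1995), 327–339.

[S] S. Shelah, *Whitehead groups may be not free, even assuming CH, I*, Israel J. Math. **28** (1977), 193–204.

[SZ] S. Shelah and J. Zapletal, *Canonical models for $\aleph_1$-combinatorics*, Ann. Pure Appl. Logic **98** (1999), 217–259.

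[W1] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, de Gruyter, 1999.

[W2] W. H. Woodin, *Beyond $\Sigma^2_1$ absoluteness*, Proceedings of the ICM (Beijing, 2002), Vol. I, 515–524.
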